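\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\n{{\mathbf n}}
\newcommand\LP{{\mathcal{LP}}}
\newcommand\Pre{{\mathcal P}}
\newcommand\Suf{{\mathcal S}}
\newcommand\eps{{\varepsilon}}
\newcommand\poly{{\mathrm{poly}}}

\title{Computing the nucleolus of weighted voting games\\ with large weights and many players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a weighted voting game (WVG), a coalition wins when the weights of its members add up to at least a given quota. The nucleolus of such a game is known to be computable in time polynomial in the number of players $n$ and the largest weight $W$. We improve the dependence on both quantities. Our algorithm accepts the distinct weights and their multiplicities in binary, and runs in time $\mu\cdot\poly(L)$. Here $L$ is the length of this input, and $\mu$ is at most the largest weight in \emph{any} integer representation of the game. In particular, the running time is polynomial in $W$ and $\log n$, and it is polynomial in $L$ whenever the game has a representation with small weights, even if none is supplied. For $k$-vector WVGs we obtain fixed-parameter tractability in $k+W$. We also answer a question of Elkind and Pasechnik by showing that it is NP-hard to approximate the nucleolus within any additive error $\delta<1/12$. The same reduction shows that the exponent of $\mu$ in our running time is optimal under the Strong Exponential Time Hypothesis.
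\end{abstract}

\section{Introduction}
Agents who achieve something together have to agree on how to share the proceeds. Coalitional game theory describes such a situation by the value of every group of agents, and offers several rules for dividing the value of the whole. To apply these rules to more than a few dozen agents, one needs a short description of the game and an algorithm that works directly with that description.

\emph{Weighted voting games} have a particularly short description. Each player has a weight, and a coalition is worth $1$ if its weight reaches the quota and $0$ otherwise. Parliaments and shareholder meetings are the usual examples. Among the division rules that aim at stability, the \emph{nucleolus} has a special place: it makes the largest complaint of any coalition as small as possible, then the second largest, and so on, and this determines a single payoff vector (see Section~\ref{sec:prelim}).

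Computing the nucleolus of a WVG is NP-hard~\cite{EGGW}. The main theorem of Elkind and Pasechnik~\cite{EP} states that it can be done in time polynomial in the number of players $n$ and the largest weight $W$. A complete proof was given by Pashkovich~\cite{Pash}, and to our knowledge this is still the best general bound. However, neither parameter is a good measure of the difficulty of a game. A game with millions of players may have only a few distinct weights. Also, $W$ depends on how the game is written down: huge weights may define the same winning coalitions as small ones.

In this paper, we replace $n$ by the length of a compressed input, and $W$ by an invariant of the game. A \emph{unit-gap representation} of a WVG consists of a real weight $u_i\ge0$ for each player and a real number $\theta$, such that every winning coalition has $u$-weight at least $\theta$ and every losing coalition has $u$-weight at most $\theta-1$. Let $\mu$ be the minimum of $\max_i u_i$ over all these representations. Every integer representation has a unit gap. Hence
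\[
\mu\le W^*\le W,
\]
where $W^*$ is the least possible value of the largest weight in an integer representation of the game.

\begin{theorem}\label{thm:main}
Let a WVG be specified by integer weights $w_1,\dots,w_t$, the numbers $n_1,\dots,n_t$ of players that have these weights, and a quota $q$. Suppose that all these numbers are written in binary, using $L$ bits in total. There is a deterministic algorithm that computes the nucleolus exactly, as a list of $t$ rational payoffs, in time $\mu\cdot\poly(L)$. The algorithm is given neither $\mu$ nor any other representation of the game.
\end{theorem}

This contains the bound of~\cite{EP,Pash}, and improves it exponentially in two directions.
\begin{itemize}
\item[(a)] There are at most $W+1$ distinct weights. Thus, once the players of each weight have been counted, the nucleolus can be found in time $\poly(W,\log n)$.
\item[(b)] The nucleolus can be found in polynomial time for every game with $W^*\le\poly(L)$, however large the weights in the input are.
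\end{itemize}
Our second result shows that the factor $\mu$ is needed, even if we settle for a crude approximation. Elkind and Pasechnik~\cite{EP} raised the problem of approximating the nucleolus with a small \emph{additive} error when the weights are large. We show that this is intractable.

\begin{theorem}\label{thm:hard}
Fix $0\le\delta<1/12$. Consider the problem of finding, for a WVG whose $n$ players are listed individually, a vector that differs from the nucleolus by at most $\delta$ in every coordinate. This problem is NP-hard. Under the Strong Exponential Time Hypothesis (SETH), it cannot be solved in time $W^{1-\gamma}\poly(n)$ for any $\gamma>0$. Both statements remain true if the vector only has to be within $\delta$ of some imputation in the least core.
\end{theorem}

Since $\mu\le W$, under SETH the factor $\mu$ in Theorem~\ref{thm:main} cannot be replaced by $\mu^{1-\gamma}$.

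We discuss earlier work in Section~\ref{sec:relwork} and fix notation in Section~\ref{sec:prelim}. Section~\ref{sec:algo} proves Theorem~\ref{thm:main} and extends it to $k$-vector games. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:conclusion} lists some open questions.

\section{Related work}\label{sec:relwork}
The nucleolus is due to Schmeidler~\cite{Schm}. Its computation by a sequence of linear programs goes back to Kopelowitz~\cite{Kop} and to Maschler, Peleg and Shapley~\cite{MPS}. For WVGs, Elkind, Goldberg, Goldberg and Wooldridge~\cite{EGGW} proved that it is NP-hard to decide whether the nucleolus gives a particular player nothing. This excludes multiplicative approximation, but says nothing about additive approximation. They also gave an approximation scheme for the \emph{value} of the least core, which is consistent with Theorem~\ref{thm:hard}.

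Elkind and Pasechnik~\cite{EP} proposed to solve the successive programs by the ellipsoid method, with dynamic programming as the separation oracle. Pashkovich~\cite{Pash} describes a gap in their argument, pointed out by Solymosi, and proves their theorem using a relaxed sequence of programs. His oracle finds the most dissatisfied coalition outside a given subspace by working modulo several primes. K\"onemann and Toth~\cite{KT} extended this method to a general class of dynamic programs. Ebert and Ellerbrock~\cite{EE} treat subspace avoidance as optimization under the constraint that a linear form is non-zero. We use the relaxed sequence and the non-zero formulation, and claim no novelty for either.

Games with $t$ types of interchangeable players have been studied in~\cite{Ueda,Greco}. Listing all possible compositions of a coalition gives running times of the form $n^{O(t)}$. Kurz, Napel and Nohn~\cite{KNN} give a sufficient condition for the nucleolus of a large WVG to be proportional to the weights. Our algorithm needs no such condition.

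Binary decision diagrams were applied to voting games by Bolus~\cite{Bolus}. Ab\'io et al.~\cite{Abio} showed how to build the diagram of a linear inequality in time polynomial in the size of the result, and Lemma~\ref{lem:build} uses their interval method. Splitting multiplicities into powers of two is a standard device for knapsack problems~\cite{Lawler}. The closest precedent for our width bound, Lemma~\ref{lem:width}, is the $O(tW)$ bound for threshold functions of $t$ binary-encoded variables with integer coefficients at most $W$; see Woelfel~\cite{Woe} and Gill\'e~\cite[Thm.~4.2]{Gille}. That bound does not suffice here. A small integer representation need not treat the players of one type equally, and averaging over a type destroys integrality. Lemma~\ref{lem:width} therefore works with real weights.

\section{Preliminaries and Notation}\label{sec:prelim}
A WVG has a set $I$ of $n$ players with non-negative integer weights, and an integer quota $q$. We write $w(S)$ for the weight of a coalition $S\subseteq I$, and assume $1\le q\le w(I)$. The coalition is \emph{winning}, with value $\nu(S)=1$, if $w(S)\ge q$. Otherwise it is \emph{losing}, and $\nu(S)=0$. Adding the players one at a time turns a losing coalition into a winning one at some point, so $\mu\ge1$.

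As in~\cite{EP,Pash}, an \emph{imputation} is a vector $p\in\mathbb R^I_{\ge0}$ with $p(I)=1$, where $p(S)=\sum_{i\in S}p_i$.\footnote{One may also require $p_i\ge\nu(\{i\})$. This changes nothing unless some player wins alone, and in that case at most one vector meets the requirement.} The \emph{deficit} of $S$ under $p$ is $\nu(S)-p(S)$. The \emph{least core} consists of the imputations that minimize the largest deficit. The \emph{nucleolus} $\eta$ is the imputation whose list of all $2^n$ deficits, sorted in non-increasing order, is lexicographically smallest. It exists and is unique~\cite{Schm}, and it lies in the least core.

The input divides the players into $t$ \emph{types}, where type $i$ has $n_i\ge1$ players of weight $w_i$. Put $w=(w_1,\dots,w_t)$ and $\n=(n_1,\dots,n_t)$. The \emph{profile} of a coalition records how many players of each type it contains. The set of profiles is
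\[
B=\{z\in\mathbb Z^t\mid 0\le z\le\n\}.
\]
The value of a coalition depends only on its profile $z$, and we denote it by $\nu(z)$.

Permuting the players of a type preserves the game, so by uniqueness the nucleolus is constant on types. In Section~\ref{sec:algo} we identify an imputation that is constant on types with a vector $x\in\mathbb R^t_{\ge0}$ satisfying $x\cdot\n=1$. The deficit of a profile is then $d(x,z)=\nu(z)-x\cdot z$.

Averaging an optimal unit-gap representation over the same permutations gives $u\in[0,\mu]^t$ and $\theta\in\mathbb R$ such that, for all $z\in B$,
\begin{equation}\label{eq:gap}
\nu(z)=1\ \Rightarrow\ u\cdot z\ge\theta,
\qquad
\nu(z)=0\ \Rightarrow\ u\cdot z\le\theta-1.
\end{equation}
We use $u$ and $\theta$ only in the analysis.

\section{Algorithm}\label{sec:algo}
The algorithm has two parts. In Sections~\ref{sec:lps} and~\ref{sec:solve}, we reduce the computation of the nucleolus to $\poly(t,\log n)$ instances of an optimization problem over profiles. This part applies to any game with values in $\{0,1\}$ that depend only on the profile, provided that $\nu(\n)=1$.

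The second part is specific to WVGs. Section~\ref{sec:diagram} encodes all profiles and their values as paths in a graph of size $\mu\cdot\poly(L)$. Section~\ref{sec:violated} solves the optimization problem by passing through this graph once. Section~\ref{sec:vector} treats games with several weight systems.

\subsection{Successive linear programs over profiles}\label{sec:lps}
We adapt the scheme of~\cite{MPS,Pash} to profiles. The aim is to find linearly independent profiles $z^0,\dots,z^{t-1}$ together with the numbers $\beta_i=\eta\cdot z^i$. These determine $\eta$. We start with $z^0=\n$ and $\beta_0=1$.

Let $1\le j\le t-1$, and suppose that $z^i$ and $\beta_i$ are known for all $i<j$. Let $V_j$ be the linear span of $z^0,\dots,z^{j-1}$. The program $\LP^j$ is
\[
\min_{(x,\eps)}\ \eps\quad\text{subject to}\quad
\left\{
\begin{aligned}
&x\ge0,\quad \eps\le1,\\
&x\cdot z^i=\beta_i &&\text{for } i=0,\dots,j-1,\\
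&x\cdot z+\eps\ge\nu(z) &&\text{for all } z\in B\setminus V_j.
\end{aligned}
\right.
\]
Since $\dim V_j<t$, the set $B\setminus V_j$ contains a unit vector. All deficits lie in $[-1,1]$, so the feasible region is bounded, and it contains $(\eta,1)$. Let $\eps_j$ be the optimal value, and let $\Phi_j$ be the face of optimal solutions.

\begin{lemma}\label{lem:scheme}
Let $(x^\circ,\eps_j)$ lie in the relative interior of $\Phi_j$, and let $z^j$ maximize $d(x^\circ,z)$ over $z\in B\setminus V_j$. Then $\eta\cdot z^j=\nu(z^j)-\eps_j$.
\end{lemma}
\begin{proof}
We first show that $(\eta,\eps_j)\in\Phi_j$. Let $e$ be the maximum of $d(\eta,z)$ over $B\setminus V_j$, and suppose that $e>\eps_j$. Coalitions with profile in $V_j$ have the same deficit under $x^\circ$ as under $\eta$. All other coalitions have deficit less than $e$ under $x^\circ$ and at most $e$ under $\eta$, and at least one of them has deficit exactly $e$ under $\eta$. Thus every value above $e$ occurs equally often in the two lists of deficits, while $e$ occurs less often in the list of $x^\circ$. This contradicts the definition of $\eta$. Hence $e\le\eps_j$, that is, $(\eta,\eps_j)\in\Phi_j$.

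By optimality, $d(x^\circ,z^j)=\eps_j$. The inequality $x\cdot z^j+\eps\ge\nu(z^j)$ is therefore valid on $\Phi_j$ and tight at a relative interior point. It follows that it is tight on all of $\Phi_j$, and in particular at $(\eta,\eps_j)$.
\end{proof}

We set $\beta_j=\nu(z^j)-\eps_j$ and continue. As $z^j\notin V_j$, the profiles remain linearly independent.

\subsection{Solving the linear programs}\label{sec:solve}
The programs access the game only through the following problem.
\begin{quote}
$\mathrm{NZ}(x,a)$: given $x\in\mathbb Q^t$ and a non-zero $a\in\mathbb Z^t$, find a profile $z$ that maximizes $d(x,z)$ subject to $a\cdot z\ne0$, and report $\nu(z)$.
\end{quote}
We use the equivalence of separation and optimization~\cite[Thm.~6.4.9 and Sec.~6.5]{GLS} in the following form. Suppose that a non-empty polytope in $\mathbb R^D$ is defined by inequalities of at most $\ell$ bits each, and that an oracle either confirms that a given point is feasible or returns a violated one. Then an optimal vertex for a rational linear objective can be found deterministically. The number of oracle calls, the lengths of the queries and the remaining work are polynomial in $D$, $\ell$ and the length of the objective.

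\begin{lemma}\label{lem:reduction}
The nucleolus can be computed using $\poly(t,\log n)$ bit operations and $\poly(t,\log n)$ calls to $\mathrm{NZ}$, each with arguments of $\poly(t,\log n)$ bits.
\end{lemma}
\begin{proof}
We first bound the numbers in the programs. Put $\Delta=(t+1)!\,n^{t+1}$. We claim that $\beta_0,\dots,\beta_j$ have a common denominator $D_j\le\Delta^j$. This holds for $j=0$. For $j\ge1$, an optimal vertex of $\LP^j$ solves a non-singular system of $t+1$ equations. The coefficients are integers of absolute value at most $n$, and the right-hand sides are multiples of $1/D_{j-1}$. The determinant has absolute value at most $\Delta$, so the claim follows from Cramer's rule. Since $0\le\beta_i\le1$, every constraint has $\poly(t,\log n)$ bits.

Next, compute an integer basis of $V_j^\perp$ by Gaussian elimination. A profile $z$ lies outside $V_j$ if and only if $a\cdot z\neq0$ for some basis vector $a$. Hence at most $t$ calls to $\mathrm{NZ}$ maximize $d(x,z)$ over $B\setminus V_j$. The other constraints of $\LP^j$ can be checked directly. This gives a separation oracle for $\LP^j$, so we can compute $\eps_j$. Adding the equation $\eps=\eps_j$ gives an oracle for $\Phi_j$.

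To find a relative interior point, maintain a set of affinely independent vertices of $\Phi_j$, starting with a single vertex. Take a basis of the space orthogonal to their differences, and minimize and maximize each basis vector over $\Phi_j$. This either finds a vertex outside the current affine hull, which we add, or shows that this hull contains $\Phi_j$. The latter happens within $t+1$ rounds. The barycentre of the chosen vertices then lies in the relative interior of $\Phi_j$, and has polynomial length.

At most $t$ further calls give the profile $z^j$ of Lemma~\ref{lem:scheme}. After $t-1$ programs, we obtain $\eta$ by solving the equations $\eta\cdot z^i=\beta_i$, $i=0,\dots,t-1$.
\end{proof}

\subsection{Building a narrow decision diagram}\label{sec:diagram}
We divide each type into \emph{bundles}. For type $i$, write $n_i=(2^h-1)+r$ with $0\le r\le 2^h-1$. Form bundles of sizes $1,2,\dots,2^{h-1}$, and one more bundle for each power of two in the binary expansion of $r$. The sizes add up to $n_i$, and each size occurs at most twice. The first group of bundles produces every sum in $[0,2^h-1]$. Together with the entire second group, it produces every sum in $[r,n_i]$. Thus every integer in $[0,n_i]$ is obtained.

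List the bundles of all types in non-increasing order of size, and let $b_1,\dots,b_m$ be their profiles. We have $m\le2t\log_2(n+1)$, and the subset sums of $b_1,\dots,b_m$ are exactly the elements of $B$. For $0\le j\le m$, let $\Pre_j$ be the set of subset sums of $b_1,\dots,b_j$, and let $\Suf_j$ be the set of subset sums of $b_{j+1},\dots,b_m$. The \emph{residual function} of $z\in\Pre_j$ is the map $s\mapsto\nu(z+s)$ on $\Suf_j$.

The next lemma is what makes the running time depend on $\mu$ rather than on $W$ or $n$.

\begin{lemma}\label{lem:width}
For every $j$, the elements of $\Pre_j$ have at most $7t\mu$ distinct residual functions.
\end{lemma}
\begin{proof}
The case $j=0$ is trivial. Let $j\ge1$, and let $D$ be the size of the $j$th bundle. Sizes are powers of two in non-increasing order, so $\Pre_j\subseteq D\mathbb Z^t$. Each coordinate of a vector $s\in\Suf_j$ is at most $2(D+D/2+\dots+1)<4D$. With $u$ and $\theta$ as in~\eqref{eq:gap}, we get
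\[
0\le u\cdot s<4t\mu D\qquad\text{for all }s\in\Suf_j.
\]
Hence the residual function of $z$ is identically $1$ if $u\cdot z\ge\theta$, and identically $0$ if $u\cdot z\le\theta-4t\mu D$. Cover the remaining range of values of $u\cdot z$ by $\lceil4t\mu\rceil$ half-open intervals of length $D$.

Suppose that $z,z'\in\Pre_j$ have their $u$-values in the same interval. Then $g=(z'-z)/D$ is an integer vector, and $|u\cdot g|<1$. Fix $s\in\Suf_j$ and consider the points
\[
z+s,\quad z+s+g,\quad z+s+2g,\quad\dots,\quad z+s+Dg=z'+s.
\]
They are integer points on a segment whose endpoints are in $B$, so all of them are profiles. The $u$-values of two consecutive points differ by less than $1$. By~\eqref{eq:gap}, these two points are both winning or both losing. Therefore $\nu(z+s)=\nu(z'+s)$, and so $z$ and $z'$ have the same residual function.

In total, there are at most $\lceil4t\mu\rceil+2\le7t\mu$ residual functions.
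\end{proof}

By a \emph{diagram} for the game we mean a directed graph with layers $0,\dots,m$ that has the following properties. Layer $0$ consists of a single root, from which all nodes are reachable. Each node in a layer $j<m$ has two arcs to layer $j+1$, labelled by the vectors $0$ and $b_{j+1}$. Each node in layer $m$ is marked $0$ or $1$. Finally, if the labels on a path from the root to layer $m$ add up to $z$, then the path ends at a node marked $\nu(z)$.

\begin{lemma}\label{lem:build}
A diagram with at most $7t\mu$ nodes in each layer can be built from $w$, $\n$ and $q$ in time $\mu\cdot\poly(L)$.
\end{lemma}
\begin{proof}
We use the interval method of~\cite{Abio}. For an integer $\rho$, define $\varphi_{j,\rho}:\Suf_j\to\{0,1\}$ by setting $\varphi_{j,\rho}(s)=1$ if and only if $w\cdot s\ge\rho$. The residual function of $z\in\Pre_j$ is $\varphi_{j,\,q-w\cdot z}$. Let
\[
K_j(\rho)=\{\rho'\in\mathbb Z\mid\varphi_{j,\rho'}=\varphi_{j,\rho}\}.
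\]
For fixed $j$, these sets partition $\mathbb Z$ into intervals. Their finite endpoints have the form $w\cdot s$ or $w\cdot s+1$ with $s\in\Suf_j$, and so have $O(L)$ bits. For $j=m$ the intervals are $(-\infty,0]$ and $[1,\infty)$. For $j<m$, put $c=w\cdot b_{j+1}$. Since $\Suf_j=\Suf_{j+1}\cup(b_{j+1}+\Suf_{j+1})$, we have
\begin{equation}\label{eq:interval}
K_j(\rho)=K_{j+1}(\rho)\cap\bigl(c+K_{j+1}(\rho-c)\bigr).
\end{equation}

Each node in layer $j$ is identified with one of these intervals, and the nodes of a layer are kept in a balanced search tree. The procedure $\textsc{Node}(j,\rho)$ returns the node $K_j(\rho)$ as follows.
\begin{itemize}
\item[(1)] If an interval stored in layer $j$ contains $\rho$, return it.
\item[(2)] Otherwise, if $j=m$, store and return $K_m(\rho)$. Mark it $1$ if $\rho\le0$, and $0$ if $\rho\geq1$.
\item[(3)] Otherwise, call $\textsc{Node}(j+1,\rho)$ and $\textsc{Node}(j+1,\rho-c)$. Compute $K_j(\rho)$ by~\eqref{eq:interval}. Give it arcs labelled $0$ and $b_{j+1}$ to the two returned nodes, respectively, then store and return it.
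\end{itemize}
We run $\textsc{Node}(0,q)$. In every call, $\rho=q-w\cdot z$ for some $z\in\Pre_j$, and no interval is stored twice in a layer. By Lemma~\ref{lem:width}, each layer receives at most $7t\mu$ nodes. Each new node causes at most two calls. Apart from recursion, a call takes $\poly(L)$ time, because $\log\mu\le\log W\le L$. This proves the time bound.

By~\eqref{eq:interval}, if a node in layer $j$ contains $\rho$, then its two successors contain $\rho$ and $\rho-c$, respectively. By induction, a path from the root with label sum $z$ ends at a node containing $q-w\cdot z$. In layer $m$, that node is marked $\nu(z)$.
\end{proof}

\subsection{Finding the most violated constraint}\label{sec:violated}
It remains to solve $\mathrm{NZ}(x,a)$. The entries of $a$ can be very large, so we cannot record all values of $a\cdot z$. Only one value is forbidden, however, and so it is enough to keep two partial solutions at each node. This is a familiar device for paths with non-zero label in an acyclic graph.

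\begin{lemma}\label{lem:nz}
Given a diagram with $N$ nodes, $\mathrm{NZ}(x,a)$ can be solved in time $N\cdot\poly(t,\log n,\ell)$, where $\ell$ is the length of $(x,a)$.
\end{lemma}
\begin{proof}
Say that a subset $Y$ of a finite set $Z\subseteq\mathbb Z^t$ \emph{represents} $Z$ if, for every integer $c$ and every $z\in Z$ with $a\cdot z\ne c$, there is a $y\in Y$ with $a\cdot y\ne c$ and $x\cdot y\le x\cdot z$. This relation is transitive and is preserved by unions. It is also preserved by translating both sets by an integer vector $b$, which only shifts $c$ by $a\cdot b$.

Every non-empty $Z$ is represented by at most two of its elements. Choose $y^1$ to minimize $x\cdot z$ over $Z$. Choose $y^2$ to minimize $x\cdot z$ over the elements with $a\cdot z\ne a\cdot y^1$, if there are any. Then $y^1$ serves when $c\ne a\cdot y^1$, and $y^2$ serves when $c=a\cdot y^1$.

For a node $v$, let $Z(v)$ be the set of label sums of paths from the root to $v$. We compute, layer by layer, a set $Y(v)$ of at most two elements that represents $Z(v)$. At the root it is $\{0\}$. For any other node $v$, take the union of the sets $Y(v')+b$ over all arcs $(v',v)$, where $b$ is the label of the arc. This union represents $Z(v)$, and we reduce it to at most two elements as above. The total work is $O(N)$ operations on vectors.

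The sets $Z(v)$ for $v$ in the last layer cover $B$, and $\nu$ is constant on each of them. Taking $c=0$, we see that an optimal solution of $\mathrm{NZ}(x,a)$ is among the at most two profiles stored at each of these nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the diagram of Lemma~\ref{lem:build}, which has at most $7t\mu(m+1)$ nodes. Run the algorithm of Lemma~\ref{lem:reduction}, answering its calls by Lemma~\ref{lem:nz}. Since $t$ and $\log n$ are $O(L)$, the total time is $\mu\cdot\poly(L)$.
\end{proof}

\subsection{Several weight systems}\label{sec:vector}
In a \emph{$k$-vector WVG} we are given $k$ WVGs on the same players, and a coalition wins if it wins in all of them. A type now consists of the players that share a vector of $k$ weights. Let $W$ be the largest weight, and let $\mu$ be the largest of the parameters of the $k$ games. The method of~\cite{Pash} takes time $(nW)^{O(k)}$. We remove $k$ from the exponent of $n$.

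\begin{theorem}\label{thm:vector}
Let a $k$-vector WVG with $t$ types be given in $L$ bits, with weights, quotas and multiplicities in binary. Its nucleolus can be computed within each of the time bounds
\[
(7t\mu)^k\,\poly(L),\qquad (W+1)^{O(k^2)}\,\poly(L),\qquad t^{O(t)}\,\poly(L),
\]
where the degree of the polynomial is an absolute constant.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:width} and~\ref{lem:build} do not require different types to have different weights. We can therefore build diagrams for all $k$ games using the same list of bundles. Form the reachable part of their layerwise product, and mark a tuple in the last layer with $1$ if all its entries are marked $1$. This is a diagram for the $k$-vector game with at most $(7t\mu)^k$ nodes per layer. Lemmas~\ref{lem:reduction} and~\ref{lem:nz} give the first bound. The second follows because $t\le(W+1)^k$ and $\mu\le W$.

For the third bound, we solve $\mathrm{NZ}(x,a)$ by integer programming. A feasible profile satisfies $a\cdot z\ge1$ or $a\cdot z\le-1$. It either meets all $k$ quotas, or falls short of one of them by at least $1$. In each of the resulting $2(k+1)$ cases $\nu$ is constant, and we have to minimize $x\cdot z$ over the integer points of a polytope in $\mathbb R^t$. Kannan's algorithm~\cite{Kannan} does this in time $t^{O(t)}$ times a polynomial in the length of the program. Now apply Lemma~\ref{lem:reduction}.
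\end{proof}

\section{Hardness of additive approximation}\label{sec:hard}
We reduce from {\sc Subset Sum}, which asks whether some of the positive integers $a_1,\dots,a_r$ add up to a target $T$. Our game has three major players and many minor ones. If the target can be reached, the major players take the entire payoff. If it cannot, one of them loses about half of that share. In this section, payoff vectors are indexed by individual players.

\subsection{The construction}
Put $A=\sum_i a_i$. After discarding numbers larger than $T$, settling trivial instances and doubling all numbers, we may assume that $T\le A\le rT$ and that $T,a_1,\dots,a_r$ are even. We may also assume that $\delta$ is rational. Let $h$ be the least positive integer such that $R=2^h$ and $f=4(h+2)$ satisfy
\begin{equation}\label{eq:h}
R\ge A+2\qquad\text{and}\qquad\frac1{6f}<\frac16-2\delta.
\end{equation}

There are two kinds of \emph{minor} players. The $r$ \emph{items} have weights $a_1,\dots,a_r$. The set $F$ of \emph{fillers} has $f$ members, four of each of the weights
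\[
R,\quad R+2^0,\quad R+2^1,\quad\dots,\quad R+2^h.
\]
Fix a set $H_0$ that contains two fillers of each weight, and let $P=w(H_0)$. Then $w(F)=2P$, and the minor players have total weight $M=A+2P$. Put
\[
q_1=T,\qquad q_2=P+A-T,\qquad q_3=P-1.
\]
These numbers lie between $1$ and $2P$, and $q_1+q_2+q_3=M-1$.

The quota is $q=M+1$, and the \emph{major} players $i=1,2,3$ have weights $q-q_i$. The minor players cannot win on their own. Any two major players win, because $q_i+q_j\le q$ for $i\ne j$. A coalition whose only major player is $i$ wins if and only if its minor players have weight at least $q_i$.

For an imputation $p$, let $\lambda(p)$ be the smallest payoff of a winning coalition. Winning coalitions have non-negative deficits and losing ones have non-positive deficits, so the largest deficit is $1-\lambda(p)$. Thus the least core is the set of maximizers of $\lambda$. Let $\lambda^*$ be the maximum. Let $\bar p$ be the imputation that gives $1/3$ to each major player, and note that $\lambda(\bar p)=1/3$.

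\subsection{The least core of the constructed game}
\begin{lemma}\label{lem:yes}
If some set of items has weight $T$, then the least core is $\{\bar p\}$.
\end{lemma}
\begin{proof}
It suffices to show that $\lambda(p)\ge1/3$ implies $p=\bar p$. Let $J$ be a set of items of weight $T$, and let $J'$ consist of the other items. For every $H\subseteq F$ with $w(H)\in\{P,P+1\}$, the coalitions
\[
\{1\}\cup J,\qquad\{2\}\cup J'\cup H,\qquad\{3\}\cup(F\setminus H)
\]
are winning and form a partition of $I$. Each of them must therefore receive exactly $1/3$. In particular, $p(H)$ is the same for all such sets $H$.

Given two fillers of equal weight, choose $H$ with two fillers of each weight so that it contains exactly one of the given two. Exchanging them shows that they have equal payoffs. Let $\pi$ be the payoff of a filler of weight $R$, and let $\pi_j$ be the payoff of a filler of weight $R+2^j$. Each of the following exchanges turns $H_0$ into a set of weight $P$ or $P+1$.
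\begin{itemize}
\item[(i)] Replace a filler of weight $R$ by one of weight $R+1$. This gives $\pi_0=\pi$.
\item[(ii)] For $0\le j<h$, replace two fillers of weight $R+2^j$ by one of weight $R+2^{j+1}$ and one of weight $R$. This gives $2\pi_j=\pi_{j+1}+\pi$.
\item[(iii)] Replace two fillers of weight $R$ by one of weight $R+2^h=2R$. This gives $\pi_h=2\pi$.
\end{itemize}
By (i) and (ii), $\pi_j=\pi$ for all $j$. Then (iii) gives $\pi=0$, so $p(F)=0$. Since $w(F)=2P\ge q_i$, the coalition $\{i\}\cup F$ wins for $i=1,2,3$. Hence $p_1,p_2,p_3\ge1/3$, which means that $p=\bar p$.
\end{proof}

\begin{lemma}\label{lem:no}
If no set of items has weight $T$, then every imputation in the least core gives some major player at most $\frac16+\frac1{6f}$.
\end{lemma}
\begin{proof}
We first show that $\lambda^*>1/3$. Any set of minor players of weight at least $T$ has weight at least $T+2$. Indeed, either it contains a filler, whose weight is at least $R\ge T+2$, or it consists of items, and then its weight is even and different from $T$. Put $q_1'=T+2$, $q_2'=q_2$ and $q_3'=q_3$, so that $q'_1+q'_2+q'_3=M+1$. For a small $\sigma>0$, pay each minor player $\sigma$ times its weight, and pay major player $i$ the amount
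\[
\frac{1+\sigma}3-\sigma q_i'.
\]
The payoffs add up to $(1+\sigma)-\sigma(M+1)+\sigma M=1$, and they are non-negative when $\sigma$ is small. A winning coalition with one major player receives at least $(1+\sigma)/3$. A coalition with two or more receives at least $2/3-O(\sigma M)$. Hence $\lambda^*>1/3$.

Now let $p$ be in the least core, and let $g$ be a filler with the smallest payoff, so that $p_g\le1/f$. The coalitions
\[
\{1,g\},\qquad\{2\}\cup H_0\cup\{\text{all items}\},\qquad\{3\}\cup(F\setminus H_0)
\]
are winning, and their payoffs add up to $1+p_g$. Hence $\lambda^*\le\frac13+\frac1{3f}$.

It remains to show that $\min(p_1,p_2,p_3)\le\lambda^*/2$. Suppose not, and consider $p'=p+\tau(p-\bar p)$ for a small $\tau>0$. The payoffs of the minor players are multiplied by $1+\tau$, those of the major players stay above $\lambda^*/2$, and the total is still $1$. Thus $p'$ is an imputation, and it pays more than $\lambda^*$ to every coalition with at least two major players. A winning coalition $S$ with one major player has $\bar p(S)=1/3<\lambda^*\le p(S)$, so
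\[
p'(S)=p(S)+\tau\bigl(p(S)-\tfrac13\bigr)>\lambda^*.
\]
Therefore $\lambda(p')>\lambda^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $x$ be within $\delta$, in every coordinate, of some imputation in the least core, for instance the nucleolus. If the {\sc Subset Sum} instance has a solution, Lemma~\ref{lem:yes} gives $\min(x_1,x_2,x_3)\ge\frac13-\delta$. If it has none, Lemma~\ref{lem:no} and~\eqref{eq:h} give
\[
\min(x_1,x_2,x_3)\le\frac16+\frac1{6f}+\delta<\frac13-\delta.
\]
So $x$ decides the instance. The game is constructed in polynomial time, which proves NP-hardness.

Abboud, Bringmann, Hermelin and Shabtay~\cite[Thm.~1]{ABHS} proved that, under SETH, for every $\alpha>0$ there is an $\alpha'>0$ such that {\sc Subset Sum} cannot be solved in time $O(T^{1-\alpha}2^{\alpha' r})$. For fixed $\delta$, our game has $R=O(A)$, and hence
\[
n=O(r+\log T),\qquad W\le M+1=O\bigl(rT\log(rT)\bigr).
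\]
An algorithm with running time $W^{1-\gamma}\poly(n)$, where we may assume $\gamma<1$, would thus solve {\sc Subset Sum} in time $T^{1-\gamma}\poly(r,\log T)\le T^{1-\gamma/2}\poly(r)$. This contradicts their theorem for $\alpha=\gamma/2$.
\end{proof}

\section{Conclusions and future work}\label{sec:conclusion}
We have shown that the nucleolus of a WVG can be computed in time linear in the invariant $\mu$ and polynomial in the length of the input, even when the numbers of players are written in binary. Under SETH the exponent of $\mu$ cannot be lowered, and allowing a small constant additive error does not help. Lemmas~\ref{lem:reduction} and~\ref{lem:nz} do not refer to weights, so they apply to any other class of simple games for which a small diagram over the bundles can be built.

Several questions remain. Our algorithm relies on the ellipsoid method, and we have not tried to minimize the degree of the polynomial in $L$. A combinatorial algorithm with the same dependence on $\mu$ would be useful in practice. For $k$-vector games, we do not know whether the factor $(W+1)^{O(k^2)}$ can be reduced to $(kW)^{O(k)}$. Finally, we have no reason to believe that the constant $1/12$ in Theorem~\ref{thm:hard} is optimal, and it would be interesting to determine the smallest additive error that can be guaranteed in polynomial time.

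\end{document}
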